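\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\title{Boundary representations of free groups with Lebesgue spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bG}{\partial\Gamma}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a non-abelian free group of finite rank. We construct a symmetric, fully supported random walk on $\Gamma$ whose Poisson boundary is the Gromov boundary, and whose boundary representation is an infinite multiple of the regular representation. Thus the irreducibility conjecture of Bader and Muchnik fails on the Gromov boundary of a hyperbolic group, where there need not even be an irreducible subrepresentation. Such walks are dense in total variation. We also show that mutually singular harmonic measures can give equivalent representations.
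\end{abstract}

\maketitle

\section{Introduction}

A quasi-invariant measure for a group action determines a unitary representation, in which the group moves square roots of measures. When the action is on a boundary, this representation tends to be irreducible. This is known, among other cases, for
\begin{itemize}
\item free groups acting on their ends, with the uniform measure \cite{FTP},
\item lattices acting on Furstenberg boundaries, with the Lebesgue measure \cite{CS},
\item fundamental groups of closed negatively curved manifolds, and other discrete groups of isometries in negative curvature, with Patterson--Sullivan or Gibbs measures \cite{BM,Boyer,BoyerMayeda},
\item all non-elementary hyperbolic groups, with the Patterson--Sullivan measure of any invariant hyperbolic metric quasi-isometric to a word metric \cite{Gar}.
\end{itemize}
Bader and Muchnik \cite{BM} proposed that the common reason is stationarity.

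\begin{conjecture}
If $\mu$ is a spread-out probability measure on a locally compact group, then the quasi-regular representation on a $\mu$-boundary is irreducible.
\end{conjecture}

Bj\"orklund, Hartman and Oppelmayer \cite{BHO} found counterexamples among solvable groups acting affinely on local fields. For Gromov boundaries of hyperbolic groups, the setting in which the conjecture arose, the published evidence has been positive. Garncarek \cite{Gar} proved it for symmetric measures with an exponential moment satisfying Ancona's inequality, in particular for finitely supported ones; he credits this last case also to unpublished work of Muchnik, and another proof is in \cite{Boucher}. He also showed that his representations determine the measure class. The harmonic measure on the Gromov boundary exists for every generating $\mu$, and one could hope that the hypotheses on $\mu$ only reflect the method.

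We show that they cannot be dropped, even for free groups. Our main result, Theorem~\ref{thm:main}, provides \emph{a symmetric probability measure of full support on a free group, whose Poisson boundary is the Gromov boundary, and whose boundary representation is unitarily equivalent to the sum of countably many copies of the regular representation}. Such a representation has no irreducible subrepresentations, and retains nothing of the measure class. Both main theorems of \cite{Gar} therefore fail for general harmonic measures. The example can be obtained by an arbitrarily small perturbation of any given walk.

The idea is as follows. A stationary measure $\nu$ is an average of its translates, so a $\nu$-random infinite word contains places at which a fresh $\nu$-random word begins. If these places can be recognized, then passing to square roots turns stationarity into an approximate eigenvalue equation for $\sqrt\nu$, which is hard to reconcile with the regular representation. We hide them inside long uniformly random words, whose lengths are sums of a contribution from the past and an independent one from the future. Although the law of such a length is a convolution, its square root can be very far from a convolution (Lemma~\ref{lem:integers}). This destroys the eigenvalue equation and leaves stationarity intact.

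Some of the tools are familiar. Building a step distribution from ever rarer and longer jumps goes back to Kaimanovich and Vershik \cite{KV}. It was developed in \cite{FHTV}, and used by Chawla and Frisch \cite{CF} to obtain a walk on a free group whose Poisson boundary is \emph{larger} than the Gromov boundary. Lemma~\ref{lem:absorb} is a form of Jaworski's strong approximate transitivity \cite{Jaw}; for the problem of making a given measure class stationary, see \cite{CM}. Lemma~\ref{lem:hide} is a second moment argument akin to soft covering in information theory \cite{Wyner}, and in Proposition~\ref{prop:flat} we sort products by cancellation as Haagerup did \cite{Haa}. The passage to the limit is modelled on the Riesz products describing spectra of rank one transformations \cite{Bou}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls what we need about random walks, the Fourier algebra and radial functions. Section~\ref{sec:sqrt} contains the estimates for square roots of convolutions. In Section~\ref{sec:blocks} we use them to build random finite words whose translates are almost orthogonal. These are concatenated in Section~\ref{sec:walk}, where we construct the walk and identify its Poisson boundary. The representation is determined in Section~\ref{sec:rep}. Section~\ref{sec:examples} gives two further consequences and describes the limits of the method.

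\section{Preliminaries}\label{sec:prelim}

Throughout, $\Gamma$ is a free group of finite rank $r\ge2$, with a fixed basis containing elements $a$ and $b$, and $q=2r-1$. We write $\abs g$ for the word length, and identify $\bG$ with the space of infinite reduced words.

\subsection{Boundary representations}
For a signed measure, $\norm\omega$ is the total variation norm. If $\omega$ is a measure on $\Gamma$ and $\nu$ a measure on a $\Gamma$-space, then $\omega*\nu=\sum_g\omega(g)\,g\nu$.

Let $\mu$ be a probability measure with support $\Gamma$. The random walk with law $\mu$ converges almost surely to a point of $\bG$. The law $\nu_\mu$ of this point, the \emph{harmonic measure}, is non-atomic, quasi-invariant, and is the only probability measure on $\bG$ with $\mu*\nu_\mu=\nu_\mu$; see \cite{Kai00}. The space $(\bG,\nu_\mu)$ is a $\mu$-boundary. It is the Poisson boundary if and only if every bounded $\mu$-harmonic function has the form $g\mapsto\int\phi\,d(g\nu_\mu)$ with $\phi\in L^\infty(\nu_\mu)$.

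The \emph{boundary representation} $\pi_\mu$ acts on $L^2(\bG,\nu_\mu)$ by
\[
\pi_\mu(g)\phi=\Big(\frac{dg\nu_\mu}{d\nu_\mu}\Big)^{1/2}\phi\circ g^{-1}.
\]
For a probability measure $\rho\ll\nu_\mu$ put $\sqrt\rho=(d\rho/d\nu_\mu)^{1/2}$. Then $\pi_\mu(g)\sqrt\rho=\sqrt{g\rho}$, and $\langle\sqrt\rho,\sqrt{\rho'}\rangle$ is the Hellinger affinity $\Aff(\rho,\rho')$. By martingale convergence, $\Aff(\rho,\rho')$ is the limit of the affinities computed on any refining sequence of countable partitions which separates points of a set of full $(\rho+\rho')$-measure.

\subsection{The Fourier algebra}\label{sec:fourier}
We denote by $\lambda$ the left regular representation, acting also on $\ell^2(\Gamma\times I)$ for any set $I$, and write $[\xi,\xi'](g)=\langle\lambda(g)\xi,\xi'\rangle$. These functions form the Fourier algebra $A(\Gamma)$, the predual of the group von Neumann algebra $L(\Gamma)$ \cite{Eym}. Its norm is invariant under left and right translations, and
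\[
\norm f_\infty\le\norm f_A\le\norm f_2,\qquad \norm{[\xi,\xi']}_A\le\norm\xi\,\norm{\xi'}.
\]
If $\xi$ is a vector in a unitary representation $\pi$, and $\langle\pi(\cdot)\xi,\xi\rangle\in A(\Gamma)$, then the subrepresentation generated by $\xi$ embeds in $\lambda$.

Since $L(\Gamma)$ is a $\mathrm{II}_1$ factor, subrepresentations of $\lambda^{\oplus\infty}$ are classified by their von Neumann dimension \cite{JS}. For vectors $\xi_1,\dots,\xi_d$ in such a representation, the coefficients $\langle\pi(\cdot)\xi_i,\xi_j\rangle$ define a positive Gram operator in $L^1(M_d(L(\Gamma)),\Tr)$, where $\Tr1=d$. The trace of its support is the dimension of the subrepresentation they generate.

\subsection{Radial functions}\label{sec:radial}
Let $S_m$ be the indicator of the sphere of radius $m$, normalized in $\ell^2(\Gamma)$. We use the spherical transform $f\mapsto\hat f$ of \cite{FTP}. It is an isometry from the radial functions in $\ell^2(\Gamma)$ onto $L^2([0,\pi],P)$, where
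\[
dP=\frac{2q(q+1)\sin^2\theta}{\pi\big((q+1)^2-4q\cos^2\theta\big)}\,d\theta\le2\sin^2\theta\,d\theta.
\]
It sends finitely supported functions onto polynomials in $\cos\theta$, convolution to multiplication, and $f^*(g)=\overline{f(g^{-1})}$ to the conjugate of $\hat f$. Moreover $\hat S_0=1$, and for $m\ge1$
\begin{equation}\label{eq:c-function}
\hat S_m(\theta)=c(\theta)e^{im\theta}+c(-\theta)e^{-im\theta},\qquad
c(\theta)=\sqrt{\frac q{q+1}}\;\frac{e^{i\theta}-q^{-1}e^{-i\theta}}{2i\sin\theta}.
\end{equation}
In particular $\abs{c(\theta)}\le1/\abs{\sin\theta}$.

\section{Square roots of convolutions}\label{sec:sqrt}

In this section we exhibit a finite family of measures whose pairwise convolutions have square roots forming, up to a small error, a matrix with very small singular values. We first work on $\ZZ$, and then transfer the result to $\Gamma$.

Fix integers $\ell,s\ge1$ and $n\ge2$, and put $k=sn$ and $J=\{1,\dots,n\}^k$. Averages $\EE$ over finite sets are uniform. A matrix indexed by a finite set is regarded as an integral operator for the uniform probability measure, and $\norm\cdot_2$, $\norm\cdot_4$ are its Schatten norms. Thus
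\begin{equation}\label{eq:schatten}
\norm T_2^2=\EE_{\alpha,\beta}\abs{T_{\alpha\beta}}^2,\qquad
\norm T_4^4=\EE_{\alpha,\alpha'}\big|\EE_\beta T_{\alpha'\beta}\overline{T_{\alpha\beta}}\big|^2.
\end{equation}

\subsection{Measures on the integers}
For $j\le k$ and $i\le n$ let $d(j,i)=2\ell\cdot10^{(j-1)n+i}$. For $\alpha\in J$, let $D_\alpha$ be the law of $\sum_j\epsilon_j\,d(j,\alpha_j)$, where the $\epsilon_j$ are independent and uniform in $\{0,1\}$. Define a matrix-valued function on the circle by
\[
\Phi_{\alpha\beta}(\theta)=\sum_m\sqrt{(D_\alpha*D_\beta)(m)}\;e^{im\theta}.
\]
Integrals over the circle are taken with the normalized Lebesgue measure.

\begin{lemma}\label{lem:integers}
There is a decomposition $\Phi=\Phi_0+\Phi_1$ into bounded measurable functions such that
\[
\int\norm{\Phi_0}_2^2\le e^{-s/25},\qquad
\int\norm{\Phi_1}_4^4\le\frac{se^{6s}}{n^2},\qquad
\int\norm{\Phi}_2^4\le e^{6s}.
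\]
\end{lemma}

\begin{proof}
No carries occur when decimal digits of size at most $2$ are added up, so $\Phi$ is a tensor product of $k$ matrices $f_j$ of size $n$. Fix $j$, and write $\varphi_i=d(j,i)\theta$ and $z_i=e^{\sqrt{-1}\varphi_i}$. The off-diagonal entries of $f_j$ are $(1+z_i)(1+z_{i'})/2$, and the diagonal ones are
\[
\frac{1+\sqrt2z_i+z_i^2}2=\frac{(1+z_i)^2}2-\gamma z_i,\qquad\gamma=1-\frac1{\sqrt2}.
\]
Up to multiplying on both sides by a diagonal unitary, $f_j$ is therefore the real symmetric matrix $(v_iv_{i'}-\gamma\delta_{ii'})$, where $v_i=\sqrt2\cos(\varphi_i/2)$. As an integral operator, the latter has the eigenvalue
\[
x_j=1-\frac\gamma n+\frac1n\sum_i\cos\varphi_i
\]
in the direction of $v$, and the eigenvalue $-\gamma/n$ with multiplicity $n-1$ on its complement. Let $\Phi_0$ be the tensor product of the rank one components corresponding to the $x_j$, and $\Phi_1=\Phi-\Phi_0$. With $y=(n-1)\gamma^2/n^2$ and $y'=(n-1)\gamma^4/n^4$, we get
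\[
\norm{\Phi_0}_2^2=\prod_jx_j^2,\quad
\norm\Phi_2^4=\prod_j(x_j^2+y)^2,\quad
\norm{\Phi_1}_4^4=\prod_j(x_j^4+y')-\prod_jx_j^4.
\]

These are trigonometric polynomials of degree at most $4$ in each angle $d(j,i)\theta$. The numbers $d(j,i)$ satisfy no non-trivial linear relation with integer coefficients in $[-4,4]$, so we may integrate as if the angles were independent and uniform. The average $\frac1n\sum_i\cos\varphi_i$ is then bounded by $1$, with mean $0$ and variance $1/2n$. Since $2\gamma-\frac12=\gamma^2$,
\[
\int x_j^2=\Big(1-\frac\gamma n\Big)^2+\frac1{2n}=1-y,\qquad
\int x_j^4\le1+\frac{11}{2n},
\]
and hence
\[
\int(x_j^4+y')\le\int(x_j^2+y)^2\le1+\frac6n.
\]
The three integrals in the statement are thus bounded by $(1-y)^k$, $ky'(1+6/n)^k$ and $(1+6/n)^k$. We conclude using $k=sn$, $y\ge1/(25n)$ and $y'\le n^{-3}$.
\end{proof}

\subsection{Radial measures on the group}
Let $L_\alpha$ be the convolution of $D_\alpha$ with the uniform measure on $\{1,\dots,\ell\}$. Let $Z_{\alpha\beta}$ be the law of the random element of $\Gamma$ obtained by choosing a radius according to $L_\alpha*L_\beta$, and then a uniform point on the sphere of that radius. Put $F_{\alpha\beta}=\sqrt{Z_{\alpha\beta}}\in\ell^2(\Gamma)$.

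\begin{proposition}\label{prop:radial}
For all $\ell\ge1$ and $\delta>0$ one can choose $s$, $n$, and finitely supported radial functions $G_{\alpha\beta}$ vanishing at the identity, so that
\[
\EE_{\alpha,\beta}\norm{F_{\alpha\beta}-G_{\alpha\beta}}_2^2\le\delta^2,\qquad
\EE_{\alpha,\alpha'}\big\lVert\EE_\beta\,G_{\alpha'\beta}*G_{\alpha\beta}^*\big\rVert_2^2\le\delta^2.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:schatten}, the two quantities are $\int\norm{\hat F-\hat G}_2^2\,dP$ and $\int\norm{\hat G}_4^4\,dP$. It suffices to make them arbitrarily small with a bounded measurable matrix function in place of $\hat G$. Indeed, such a function can be approximated in $L^4(P)$ by polynomials in $\cos\theta$. Subtracting the mean then makes $G$ vanish at the identity. This does not increase the first quantity, as $F$ vanishes there, and multiplies the second by at most $16$.

Let $U,U'$ be independent and uniform in $\{1,\dots,\ell\}$, and put $u(\theta)=\sum_m\PP(U+U'=m)^{1/2}e^{im\theta}$, so that $\abs u^2\le2\ell$. An integer in the support of $L_\alpha*L_\beta$ determines the summand $U+U'$, so \eqref{eq:c-function} gives
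\[
\hat F(\theta)=(cu\Phi)(\theta)+(cu\Phi)(-\theta).
\]
For $\vartheta>0$ set
\[
\hat G(\theta)=\one_{\{\sin\theta\ge\vartheta\}}\big((cu\Phi_1)(\theta)+(cu\Phi_1)(-\theta)\big).
\]
The bounds on $c$ and $P$, Lemma~\ref{lem:integers}, and the Cauchy--Schwarz inequality yield, with an absolute constant $C$,
\begin{align*}
\int\norm{\hat F-\hat G}_2^2\,dP&\le C\ell\Big(\int\norm{\Phi_0}_2^2+\int_{\abs{\sin\theta}<\vartheta}\norm\Phi_2^2\Big)
\le C^2\ell\big(e^{-s/25}+\vartheta^{1/2}e^{3s}\big),\\
\int\norm{\hat G}_4^4\,dP&\le C\ell^2\vartheta^{-2}se^{6s}n^{-2}.
\end{align*}
Now take $s$ large, then $\vartheta$ small, and finally $n$ large.
\end{proof}

\section{Blocks}\label{sec:blocks}

Here we construct one stage of the random infinite word. It depends on the previous stage only through a \emph{state}, which lies in a finite non-empty set $\Sigma$. Besides $\ell,s,n$, we fix integers $H,N\ge2$.

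\subsection{Tagged words}
Let $\mathcal W\subset\Gamma$ be the ball whose radius is the largest integer charged by some $L_\beta$. A \emph{tag} is a function $\eta\colon\Sigma\times\mathcal W\to\ZZ/H\ZZ$. For $\sigma\in\Sigma$ and $\beta\in J$, a \emph{tagged word of type $(\sigma,\beta)$} is the following random pair $(v,\eta)$. The length of $v$ has law $L_\beta$. Given its length, $v$ is uniform among reduced words beginning with $a$. Given $v$, the tag $\eta$ is uniform subject to $\eta(\sigma,v)=0$.

A tag distinguishes $v$ from any other single word with high probability. On the other hand, it is of no help in locating $v$ among many candidates, as the next lemma shows.

\begin{lemma}\label{lem:hide}
Fix $\Sigma$, $H$, $h\in\Gamma$ and $\varepsilon>0$. The following holds for all sufficiently large $\ell$, uniformly in $s$, $n$ and the types. If $(v,\eta)$ and $(v',\eta')$ are independent tagged words of types $(\sigma,\alpha)$ and $(\sigma',\beta)$, then the law of $(v^{-1}hv',\eta,\eta')$ is within $\varepsilon$, in total variation, of the product of $Z_{\alpha\beta}$ and two uniform measures.
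\end{lemma}

\begin{proof}
Write $\abs v=i_0+U$ and $\abs{v'}=j_0+U'$, where $i_0,j_0$ have laws $D_\alpha,D_\beta$, and $U,U'$ are uniform in $\{1,\dots,\ell\}$. We condition on $i_0,j_0$; no estimate will depend on them.

Two independent uniform infinite words $\xi,\xi'$ beginning with $a$ almost surely satisfy $\xi\ne h\xi'$. Hence there is $T$ such that, with probability as close to $1$ as we wish, their initial segments $v_T,v'_T$ of length $T$ have the following property: in reducing $v_T^{-1}hv'_T$, the first and the last letter survive. Fix such a $T$. We condition on $U,U'>T$, which has probability tending to $1$ as $\ell\to\infty$, and on initial segments $v_T,v_T'$ of $v,v'$ with this property. There are finitely many such pairs. Let $w$ be the reduced form of $v_T^{-1}hv'_T$, and write $v=v_Tx$, $v'=v'_Tx'$. Given $U,U'$, the word $v^{-1}hv'=x^{-1}wx'$ is a uniform reduced word conditioned to contain $w$ after exactly $i_0+U-T$ letters.

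Condition further on $U+U'$. Then $U$ is uniform on an interval $I$, and $\abs I\to\infty$ in probability as $\ell\to\infty$. Take as reference the law under which $y$ is uniform on the sphere of radius $i_0+j_0+U+U'+\abs w-2T$, and $\eta,\eta'$ are uniform, all three being independent. The density of $(v^{-1}hv',\eta,\eta')$ with respect to it is $\abs I^{-1}\sum_{u\in I}X_u$, where
\[
X_u=\frac{H^2}{p}\,\one\big\{y=x^{-1}wx',\ \abs x=i_0+u-T,\ \eta(\sigma,v_Tx)=\eta'(\sigma',v'_Tx')=0\big\},
\]
and $p=(q+1)^{-1}q^{1-\abs w}$ is the probability that $w$ occurs at a given place of $y$.

We have $\EE X_u=1$ and $\EE X_u^2=H^2/p$. For different $u$ the words $x$ have different lengths, and so do the words $x'$. The conditions on the tags are therefore independent given $y$. Thus for $u\ne u'$, the number $p^2\,\EE X_uX_{u'}$ is the probability that $w$ occurs at both places. The letters of $y$ form a stationary, irreducible, aperiodic finite Markov chain, so $\EE X_uX_{u'}-1$ decays exponentially in $\abs{u-u'}$. The variance of the density is consequently $O_{w,H}(1/\abs I)$.

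It remains to note that the law of $U+U'+\abs w-2T$, given $U,U'>T$, approaches the unconditional law of $U+U'$ in total variation as $\ell\to\infty$.
\end{proof}

\subsection{Keys}
A \emph{port} is a pair $p=(\eta,\beta)$, consisting of a tag and an \emph{index} $\beta\in J$. Let $\Pi$ be the set of ports. Let $\widetilde\Gamma$ be the free product of $\Gamma$ with the free group on symbols $\kappa_{pp'}$ and $\tau_p$, where $p,p'\in\Pi$. These symbols and their inverses are called \emph{keys}. The $\tau_p$ are the \emph{terminal keys}. The two keys $\kappa_{pp'}$ and $\kappa_{p'p}^{-1}$ are the \emph{inner keys with entry $p$ and exit $p'$}. Inversion interchanges the entry and the exit.

An element of $\widetilde\Gamma$ has a unique normal form $c_0\kappa_1c_1\cdots\kappa_jc_j$, where the $\kappa_i$ are keys, $c_i\in\Gamma$, and no key is adjacent to its inverse. Call it \emph{$M$-short} if all $\abs{c_i}<M$. Number the symbols by positive integers, and let $\iota\colon\widetilde\Gamma\to\Gamma$ be the retraction sending the $i$-th symbol to $b^{Mi}a^{Mi}b^{Mi}$.

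\begin{lemma}\label{lem:decode}
If $x$ is $M$-short, then the maximal powers of $a$ of length at least $M$ in the reduced word $\iota(x)$ are exactly the middle thirds of the keys of $x$. In particular, $\iota$ is injective on $M$-short elements.
\end{lemma}

\begin{proof}
Between two consecutive middle thirds stands a word $b^{\pm Mi}c\,b^{\pm Mi'}$ with $\abs c<M$. It is trivial only if $c=e$ and the keys are mutually inverse. Otherwise its reduced form begins and ends with $b^{\pm1}$, and contains no power of $a$ of length $M$. The two ends of $\iota(x)$ are treated in the same way. The exponents of the middle thirds determine the keys, and the remaining segments then determine the $c_i$.
\end{proof}

\subsection{Matrix coefficients of a block}\label{sec:flat}
Given $\sigma\in\Sigma$, make the following random choices.
\begin{enumerate}
\item Take $K$ uniform in $\{1,\dots,N\}$, and $\beta_1$ uniform in $J$.
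\item Take a tagged word $(v,\eta_1)$ of type $(\sigma,\beta_1)$, and put $p_1=(\eta_1,\beta_1)$.
\item For $1\le i<K$, take independent uniform ports $p'_i$ and $p_{i+1}$, with indices $\alpha_i$ and $\beta_{i+1}$. Let $\kappa_i$ be a uniform inner key with entry $p_i$ and exit $p_i'$, and let $z_i$ have law $Z_{\alpha_i\beta_{i+1}}$.
\end{enumerate}
The \emph{block following $\sigma$} is
\begin{equation}\label{eq:block}
B=\iota(v\,\kappa_1z_1\,\kappa_2z_2\cdots\kappa_{K-1}z_{K-1}\,\tau_{p_K})\in\Gamma,
\end{equation}
and $p_K\in\Pi$ is its \emph{final state}. For large $M$, the reduced word $B$ begins with $a$, ends with $b$, and determines all the choices made. Define unit vectors $Y_\sigma\in\ell^2(\Gamma\times\Pi)$ by
\[
Y_\sigma(x,p)=\PP\big(B=x\,\iota(\tau_p),\ p_K=p\big)^{1/2}.
\]

\begin{proposition}\label{prop:flat}
Let $s,n$ be chosen for $\ell,\delta$ as in Proposition~\ref{prop:radial}, and suppose that $\Delta=H^{-1/2}+(1+\delta)^N-1$ is at most $1$. For all sufficiently large $M$, and all $\sigma,\sigma'\in\Sigma$,
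\begin{equation}\label{eq:flat}
\big\lVert[Y_\sigma,Y_{\sigma'}]-\delta_{\sigma\sigma'}\one_{\{e\}}\big\rVert_A\le6\Delta+N^2(1+\delta)^{4N}\delta.
\end{equation}
\end{proposition}

\begin{proof}
We first regard $Y_\sigma$ as a function on $\widetilde\Gamma\times\Pi$. Let $A_\beta(v)^2$ be the probability of the word $v$ in a tagged word of index $\beta$, with $A_\beta\ge0$, and put $h_{\sigma,v}(\eta)=H^{1/2}\one\{\eta(\sigma,v)=0\}$. For $x=v\kappa_1z_1\cdots\kappa_{K-1}z_{K-1}$,
\begin{equation}\label{eq:Y}
Y_\sigma(x,p_K)=\big(N\abs\Pi\,(2\abs\Pi^2)^{K-1}\big)^{-1/2}A_{\beta_1}(v)\,h_{\sigma,v}(\eta_1)\prod_{i<K}F_{\alpha_i\beta_{i+1}}(z_i).
\end{equation}
The normalizing factor just says that sums of products of two such expressions over a key become uniform averages. Define $Y^\circ_\sigma$ by the same formula, with $G$ in place of $F$, and with $h^\circ=h-H^{-1/2}$ in place of $h$. Distinct values of a uniform tag are independent, so
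\begin{equation}\label{eq:tag}
\EE_\eta h^\circ_{\sigma,v}=0,\qquad
\EE_\eta h^\circ_{\sigma,v}h^\circ_{\sigma',v'}=(1-H^{-1})\,\delta_{\sigma\sigma'}\delta_{vv'}.
\end{equation}
For each $K$, expression \eqref{eq:Y} is a tensor product, since its factors involve disjoint sets of variables. Therefore $\norm{Y_\sigma-Y_\sigma^\circ}\le\Delta$. Also, $\Lambda=\EE_{\alpha,\beta}\norm{G_{\alpha\beta}}_2^2$ is at most $(1+\delta)^2$.

We now compute, in $\widetilde\Gamma$,
\[
[Y^\circ_\sigma,Y^\circ_{\sigma'}](g)=\sum_p\ \sum_{x'x^{-1}=g}Y^\circ_\sigma(x,p)\overline{Y^\circ_{\sigma'}(x',p)}.
\]
Since $G$ vanishes at the identity, all the words $x,x'$ are in normal form. Write $x=QzS$ and $x'=Q'z'S$. Here $z,z'\in\Gamma$; the word $S$ is the longest common final segment which is empty or begins with a key; and each of $Q,Q'$ is empty or ends with a key. Let $C_{ii'}$ be the part of the sum in which $Q$ has $i$ keys and $Q'$ has $i'$ keys, where $0\le i,i'<N$.

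We have $g=Q'cQ^{-1}$ with $c=z'z^{-1}$. By maximality of $S$, this is a normal form, so $g$, $i$ and $i'$ determine $Q$, $c$ and $Q'$. Conversely, if $Q'cQ^{-1}$ is a normal form, then every $S$ and every $z,z'$ with $z'z^{-1}=c$ give a pair counted in $C_{ii'}$.

Let $(\eta,\beta)$ be the port immediately following $z$: the entry of the first key of $S$, or $p$ if $S$ is empty. If $S$ has $j$ keys, summation over all the remaining data in $(S,p)$ gives the factor $\Lambda^j$, whatever $(\eta,\beta)$ is. We are left with an average over $(\eta,\beta)$, multiplied by
\[
\Lambda_{ii'}=\frac1N\sum_{j<N-\max(i,i')}\Lambda^j\le(1+\delta)^{2N}.
\]
There are three cases.

If $i=i'=0$, then $z,z'$ are the initial words $v,v'$, and \eqref{eq:tag} gives
\[
C_{00}=\Lambda_{00}(1-H^{-1})\,\delta_{\sigma\sigma'}\one_{\{e\}}=\norm{Y_\sigma^\circ}^2\,\delta_{\sigma\sigma'}\one_{\{e\}}.
\]

If exactly one of $i,i'$ is zero, then exactly one factor depends on $\eta$, and it is of the form $h^\circ$. Thus $C_{ii'}=0$ by \eqref{eq:tag}.

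Finally, let $i,i'\ge1$, and let $\alpha,\alpha'$ be the indices of the exits of the last keys of $Q,Q'$. Let $y_\sigma(Q)$ be the product of the factors of $Y_\sigma^\circ$ belonging to $Q$, including the normalization of its keys. Then
\[
\abs{C_{ii'}(Q'cQ^{-1})}=\Lambda_{ii'}\,\abs{y_\sigma(Q)}\,\abs{y_{\sigma'}(Q')}\,\big|\EE_\beta\,G_{\alpha'\beta}*G_{\alpha\beta}^*(c)\big|.
\]
The value $y_\sigma(Q)$ does not depend on $\alpha$, and the sum of $\abs{y_\sigma(Q)}^2$ over the words $Q$ with given $i$ and $\alpha$ is at most $(1+\delta)^{2N}/\abs J$. Proposition~\ref{prop:radial} therefore gives $\norm{C_{ii'}}_2\le(1+\delta)^{4N}\delta$.

Altogether,
\begin{equation}\label{eq:l2}
\big\lVert[Y^\circ_\sigma,Y^\circ_{\sigma'}]-\norm{Y_\sigma^\circ}^2\delta_{\sigma\sigma'}\one_{\{e\}}\big\rVert_2\le N^2(1+\delta)^{4N}\delta.
\end{equation}
All the vectors involved are finitely supported. Take $M$ so large that all words $x$ in their supports, and all products $x'x^{-1}$, are $M$-short. By Lemma~\ref{lem:decode}, pushing forward by $\iota$ preserves both the norms and \eqref{eq:l2}, so we may return to $\Gamma$. There, the $A$-norm is dominated by the $\ell^2$-norm. Replacing $Y^\circ$ by $Y$ changes the coefficient by at most $3\Delta$ in the $A$-norm, and $\abs{1-\norm{Y_\sigma^\circ}^2}\le3\Delta$.
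\end{proof}

Note that the right-hand side of \eqref{eq:flat} does not depend on $\ell$. We may thus fix $N$, $H$ and $\delta$ first, and only afterwards take $\ell$ as large as Lemma~\ref{lem:hide} requires.

\section{The random walk}\label{sec:walk}

In this section we concatenate blocks into a random point of $\bG$. At the same time we construct a random walk whose harmonic measure is equivalent to a convex combination of all the translates of the law of this point. Fix an arbitrary probability measure $\mu_0$ on $\Gamma$, and $t\in(0,1]$.

\subsection{The induction}
We construct finite sets $\Sigma_m$, random pairs $(W_m,\sigma_m)\in\Gamma\times\Sigma_m$, and probability measures $\mu_m$ on $\Gamma$. The step distribution will be
\begin{equation}\label{eq:mu}
\mu=(1-t)\mu_0+t\sum_{m\ge1}2^{-m}\mu_m.
\end{equation}
We think of a step as first choosing its \emph{level} $m$, and then an element with law $\mu_m$. Let $\rho_m$ be the law of the position of the walk just before its first step of level at least $m$. It depends only on $t$ and $\mu_0,\dots,\mu_{m-1}$.

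Start with $W_0=e$, a one-point set $\Sigma_0$, and $R_0=0$. Suppose that stage $m-1$ is complete, and that $W_{m-1}$ takes a finite number $n_{m-1}$ of values. Put $\Sigma=\Sigma_{m-1}$, and choose the parameters of stage $m$ in the following order.
\begin{enumerate}
\item Take $R_m>R_{m-1}$ with $\rho_m\{g:\abs g\le R_m-m\}\ge1-2^{-m}$.
\item Put $N=2^{m+2}$. Take $H$ and $\delta$ such that the right-hand side of \eqref{eq:flat} is at most $\varepsilon_m=2^{-m-1}n_{m-1}^{-2}$.
\item Take $\ell$ such that Lemma~\ref{lem:hide} holds with $\varepsilon=2^{-m-1}$ for all $h=w^{-1}gw'$, where $\abs g\le R_m$ and $w,w'$ are values of $W_{m-1}$.
\item Take $s,n$ as in Proposition~\ref{prop:radial}.
\item Take $M=M_m$ as in Proposition~\ref{prop:flat}, and larger than $R_m+\abs{W_{m-1}}+\abs v$ for all values of $W_{m-1}$ and all $v\in\mathcal W$.
\end{enumerate}
Let $B_m$ be a block following $\sigma_{m-1}$, conditionally independent of the past given $\sigma_{m-1}$. Let $\sigma_m$ be its final state, and put $W_m=W_{m-1}B_m$ and $\Sigma_m=\Pi$.

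To define $\mu_m$, take independent copies $(W,\sigma)$, $(W',\sigma')$ of $(W_{m-1},\sigma_{m-1})$, and independent uniform indices $\beta,\beta'$. Take conditionally independent tagged words $(v,\eta)$, $(v',\eta')$ of types $(\sigma,\beta)$, $(\sigma',\beta')$. Let $\kappa$ be a uniform inner key with entry $(\eta,\beta)$ and exit $(\eta',\beta')$. Denote by $\zeta_m$ the law of
\begin{equation}\label{eq:jump}
W\,v\,\iota(\kappa)\,v'^{-1}W'^{-1}.
\end{equation}
Inversion interchanges the primed and unprimed variables, so $\zeta_m$ is symmetric. Let $\mu_m$ be the convex combination of $\zeta_m$ and the uniform measure on the ball of radius $m$, with weights $1-2^{-m}$ and $2^{-m}$. This completes the induction. The measure $\sum_{m\ge1}2^{-m}\mu_m$ is symmetric and has full support.

Blocks begin with $a$ and end with $b$, so $X=B_1B_2B_3\cdots$ is a reduced infinite word. Let $\nu$ be its law.

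\begin{lemma}\label{lem:read}
There are maps on $\bG$, depending only on $m$, which for every $\abs g\le R_m$ almost surely recover from $gX$
\begin{enumerate}
\item the element $gW_m$, which is a prefix of $gX$, and which determines $\sigma_m$;
\item the element $gW_{m-1}v$ and the first key of $B_m$, where $v$ is the initial word of $B_m$ in \eqref{eq:block}.
\end{enumerate}
\end{lemma}

\begin{proof}
By the choice of $M_m$, the element $gW_m$ is the image under $\iota$ of an $M_m$-short word whose keys are those of $B_m$. Its reduced form ends with $b$, so it is a prefix of $gX$. By Lemma~\ref{lem:decode}, the first maximal power of $a$ in $gX$ of length at least $M_m$ marks the first key. The first one whose exponent belongs to a terminal key of stage $m$ marks the end of $gW_m$.
\end{proof}

In particular, $W_m$ determines $\sigma_m$ and $W_{m-1}$, and $n_m\ge n_{m-1}$.

\subsection{Absorbing the previous steps}
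The next lemma says that a jump with law $\zeta_m$ absorbs any short element inserted after it. It also says that such a jump retains no more information about a short element preceding it than the boundary point does.

\begin{lemma}\label{lem:absorb}
Let $\abs g\le R_m$, and let $\omega$ be a complex measure on the ball of radius $R_m$. Then
\[
\norm{\zeta_m*g\nu-\nu}\le2^{-m},\qquad
\norm{\omega*\zeta_m}\le\norm{\omega*\nu}+2^{-m}\norm\omega.
\]
\end{lemma}

\begin{proof}
Let $X''$ be a copy of $X$, independent of \eqref{eq:jump}, and mark its data with double primes. Then $\zeta_m*g\nu$ is the law of
\[
Wv\,\iota(\kappa)\,\big(v'^{-1}hv''\big)\,\iota(\kappa''_1z''_1\cdots\tau_{p''_{K''}})\,B''_{m+1}B''_{m+2}\cdots,\qquad h=W'^{-1}gW''_{m-1}.
\]
Condition on $W,v,\eta,\beta$, on $W',W''_{m-1}$, and on $\beta',\beta_1'',K''$. The point above is then obtained from the triple $(v'^{-1}hv'',\eta',\eta_1'')$ by a Markov kernel. By Lemma~\ref{lem:hide}, at a cost of $2^{-m-1}$ we may replace this triple by an element with law $Z_{\beta'\beta''_1}$ and two uniform tags, all independent. The result is exactly the construction of $X$, except that at stage $m$ the number $K$ is replaced by $K''+1$. The laws of these two numbers are at distance $2/N=2^{-m-1}$. This proves the first estimate.

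For the second, let $\Theta$ be the law of $(Wv,\kappa)$ in \eqref{eq:jump}, and $\Theta'$ the law of the pair in Lemma~\ref{lem:read}(2) for $g=e$. Let $\Gamma$ act on the first coordinate of such pairs. The two laws differ for two reasons only: the first key of $B_m$ is terminal with probability $1/N$, and the exit tag $\eta'$ is not exactly uniform. By Lemma~\ref{lem:hide}, the latter is within $2^{-m-1}$ of uniform, so $\norm{\Theta-\Theta'}\le2^{-m}$.

Given $\kappa$, the element $v'^{-1}W'^{-1}$ is independent of $Wv$. Thus $\omega*\zeta_m$ is the image of $\omega*\Theta$ under a Markov kernel. By Lemma~\ref{lem:read}, $\omega*\Theta'$ is an image of $\omega*\nu$. Hence
\[
\norm{\omega*\zeta_m}\le\norm{\omega*\Theta}\le\norm{\omega*\Theta'}+2^{-m}\norm\omega\le\norm{\omega*\nu}+2^{-m}\norm\omega.\qedhere
\]
\end{proof}

\subsection{The harmonic measure}

\begin{proposition}\label{prop:harmonic}
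The measures $\rho_m*\nu$ converge to $\nu_\mu$ in total variation. A Borel set $E$ is $\nu_\mu$-null if and only if $\nu(\Gamma E)=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:absorb}, the definition of $\mu_m$, and the choice of $R_m$,
\[
\norm{\mu_m*\rho_m*\nu-\nu}\le5\cdot2^{-m}.
\]
A step of level at least $m\ge1$ has level exactly $m$ with probability $1/2$, so
\[
\rho_{m+1}=\sum_{j\ge0}2^{-j-1}\rho_m*(\mu_m*\rho_m)^{*j}.
\]
As $\sum_jj2^{-j-1}=1$, we get $\norm{\rho_{m+1}*\nu-\rho_m*\nu}\le5\cdot2^{-m}$, and the sequence converges. Conditioning on the first step gives $\norm{\mu*\rho_m-\rho_m}\le2t\cdot2^{1-m}$. The limit is therefore stationary, and equals $\nu_\mu$.

Since $\Gamma E$ is invariant, $(\rho_m*\nu)(\Gamma E)=\nu(\Gamma E)$ for all $m$, so $\nu_\mu(\Gamma E)=\nu(\Gamma E)$. The second claim follows from quasi-invariance of $\nu_\mu$.
\end{proof}

\subsection{The Poisson boundary}

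\begin{proposition}\label{prop:poisson}
The space $(\bG,\nu_\mu)$ is the Poisson boundary of $(\Gamma,\mu)$.
\end{proposition}

\begin{proof}
Let $f$ be a bounded harmonic function, and $\omega$ a finitely supported complex measure on $\Gamma$. Stopping the walk after its first step of level at least $m$ gives
\[
\Big|\sum_g\omega(g)f(g)\Big|\le\norm f_\infty\,\sup_{i\ge m}\norm{\omega*\rho_m*\mu_i}.
\]
Let $m$ be so large that $\omega$ is supported in the ball of radius $m$. Up to an error of $2^{-m}\norm\omega$, the measure $\omega*\rho_m$ is supported in the ball of radius $R_m\le R_i$. The second estimate of Lemma~\ref{lem:absorb} then bounds the supremum by $\norm{\omega*\rho_m*\nu}+4\cdot2^{-m}\norm\omega$. Letting $m\to\infty$, we obtain
\[
\Big|\sum_g\omega(g)f(g)\Big|\le\norm f_\infty\norm{\omega*\nu_\mu}.
\]
Thus $\omega*\nu_\mu\mapsto\sum_g\omega(g)f(g)$ is a well-defined bounded functional on a subspace of $L^1(\nu_\mu)$. By the Hahn--Banach theorem it is given by some $\phi\in L^\infty(\nu_\mu)$, and $f(g)=\int\phi\,d(g\nu_\mu)$.
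\end{proof}

\section{The boundary representation}\label{sec:rep}

We now show that the errors in Proposition~\ref{prop:flat} are summable along the construction, and deduce the main theorem.

\subsection{Lebesgue spectrum}
For a value $w$ of $W_m$, let $\nu_w$ be the law of $X$ given $W_m=w$, and let $\sigma(w)$ be the corresponding state. By Proposition~\ref{prop:harmonic} we have $\nu_w\ll\nu_\mu$, so
\[
\xi_w=\pi_\mu(w^{-1})\sqrt{\nu_w}
\]
is a unit vector in $L^2(\nu_\mu)$.

\begin{lemma}\label{lem:coefficients}
Let $m\ge1$, and let $w,w'$ be values of $W_m$. Then $\langle\pi_\mu(\cdot)\xi_w,\xi_{w'}\rangle\in A(\Gamma)$, and
\[
\big\lVert\langle\pi_\mu(\cdot)\xi_w,\xi_{w'}\rangle-\delta_{\sigma(w)\sigma(w')}\one_{\{e\}}\big\rVert_A\le\frac1{2n_m}.
\]
\end{lemma}

\begin{proof}
For $j\ge m$ and $\sigma\in\Sigma_j$, write $\bar\tau_\sigma\in\Gamma$ for the image of the terminal key $\tau_\sigma$ of stage $j$. Define unit vectors in $\ell^2(\Gamma\times\Sigma_j)$ by
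\[
\Psi_j^w(x,\sigma)=\PP\big(W_j=x\bar\tau_\sigma,\ \sigma_j=\sigma\bigm|W_m=w\big)^{1/2},
\]
and put $\phi_j=[\Psi_j^w,\Psi_j^{w'}]$.

Fix $g$. For large $j$, the prefixes in Lemma~\ref{lem:read}(1) define countable partitions of a set of full measure for $g\nu_w+\nu_{w'}$. These partitions refine each other and separate points, and the affinity of $g\nu_w$ and $\nu_{w'}$ on the $j$-th one is $\phi_j(g)$. Hence
\begin{equation}\label{eq:limit}
\phi_j(g)\longrightarrow\big\langle\pi_\mu(g)\sqrt{\nu_w},\sqrt{\nu_{w'}}\big\rangle.
\end{equation}

Since $W_{j+1}$ determines $W_j$, we have
\[
\Psi^w_{j+1}=\sum_{x,\sigma}\Psi_j^w(x,\sigma)\,\lambda(x\bar\tau_\sigma)Y_\sigma,
\]
where the $Y_\sigma$ are the vectors of stage $j+1$. Therefore
\[
\phi_{j+1}(g)=\sum_{x,\sigma,x',\sigma'}\Psi_j^w(x,\sigma)\Psi_j^{w'}(x',\sigma')\,[Y_\sigma,Y_{\sigma'}]\big(\bar\tau_{\sigma'}^{-1}x'^{-1}gx\bar\tau_\sigma\big).
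\]
If $[Y_\sigma,Y_{\sigma'}]$ is replaced by $\delta_{\sigma\sigma'}\one_{\{e\}}$, the right-hand side becomes $\phi_j(g)$. The vectors $\Psi_j$ have $\ell^1$-norm at most $n_j^{1/2}$, so Proposition~\ref{prop:flat} gives
\[
\norm{\phi_{j+1}-\phi_j}_A\le n_j\varepsilon_{j+1}\le2^{-j-2}/n_m.
\]
The convergence in \eqref{eq:limit} thus holds in $A(\Gamma)$, and the limit is within $1/(2n_m)$ of $\phi_m$. Finally, $\phi_m(w'gw^{-1})=\delta_{\sigma(w)\sigma(w')}\one_{\{e\}}(g)$, and translations preserve the $A$-norm.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a non-abelian free group of finite rank. For every probability measure $\mu_0$ on $\Gamma$ and every $t\in(0,1]$, there is a symmetric probability measure $\mu'$ of full support such that $\mu=(1-t)\mu_0+t\mu'$ has the following properties:
\begin{enumerate}
\item the Gromov boundary $(\bG,\nu_\mu)$ is the Poisson boundary of $(\Gamma,\mu)$;
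\item the boundary representation $\pi_\mu$ is unitarily equivalent to $\lambda^{\oplus\infty}$.
\end{enumerate}
In particular, $\pi_\mu$ has no irreducible subrepresentation. The measure $\mu$ is symmetric if $\mu_0$ is symmetric or $t=1$.
\end{theorem}

\begin{proof}
Take $\mu$ as in \eqref{eq:mu}. Part (1) is Proposition~\ref{prop:poisson}.

The events $\{W_m=w\}$ generate the Borel sets modulo $\nu$. The vectors $\sqrt{\nu_w}$ therefore span a dense subspace of the functions vanishing outside $\{d\nu/d\nu_\mu>0\}$. By Proposition~\ref{prop:harmonic}, the translates of this set cover $\bG$ up to a null set. Hence the translates of the vectors $\xi_w$ span a dense subspace of $L^2(\nu_\mu)$. By Lemma~\ref{lem:coefficients}, each $\xi_w$ generates a subrepresentation of $\lambda$, so $\pi_\mu$ embeds in $\lambda^{\oplus\infty}$.

It remains to compute the dimension. Every element of $\Sigma_m$ occurs as a state with positive probability. Choose one $w$ for each of them, and let $d=\abs{\Sigma_m}\le n_m$. By Lemma~\ref{lem:coefficients}, the Gram operator $T$ of the corresponding $d$ vectors $\xi_w$ satisfies $\norm{T-1}_1\le d^2/(2n_m)\le d/2$. The projection $Q$ onto its kernel thus has trace
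\[
\Tr Q=\Tr\big(Q(1-T)Q\big)\le d/2,
\]
and the dimension of $\pi_\mu$ is at least $d/2$. Since $\abs{\Sigma_m}\ge2^{\abs{\Sigma_{m-1}}}$, it is infinite, which proves (2). The commutant of $\lambda^{\oplus\infty}$ is a $\mathrm{II}_\infty$ factor, and has no minimal projections.
\end{proof}

\subsection{Classification}
Patterson--Sullivan representations are equivalent only when the measures are \cite{Gar}. This does not extend to harmonic measures.

\begin{corollary}
There are two symmetric, fully supported probability measures on $\Gamma$ whose harmonic measures are mutually singular, and whose boundary representations are unitarily equivalent.
\end{corollary}

\begin{proof}
Take $\mu$ as above with $t=1$. Let $\psi$ be the automorphism inverting $a$ and fixing the other generators. Then $\psi\mu$ has harmonic measure $\psi\nu_\mu$, and its boundary representation is equivalent to $\pi_\mu\circ\psi$, hence to $\lambda^{\oplus\infty}$.

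For $x\in\bG$, consider the first maximal power of $a^{\pm1}$ in $x$ whose length is that of the middle third of a terminal key of stage $m$. Let $E$ be the set of those $x$ for which, for all large $m$, this power exists and has positive exponent. By Lemma~\ref{lem:decode}, as in the proof of Lemma~\ref{lem:read}, we have $g\nu(E)=1$ for every $g$. Thus $\nu_\mu(E)=1$, while $\psi E\cap E=\emptyset$.
\end{proof}

\section{Examples and questions}\label{sec:examples}

\subsection{Double ergodicity}
For a symmetric generating measure, the diagonal action on the square of the Poisson boundary is ergodic \cite{Kai03}. Theorem~\ref{thm:main} therefore gives a doubly ergodic measure class on the boundary of a hyperbolic group with reducible representation. The relation between irreducibility and ergodic properties, discussed in the introduction of \cite{Gar}, thus cannot be explained by double ergodicity and stationarity alone.

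\subsection{A lattice acting on the circle}
The principal congruence subgroup of level $2$ in $\mathrm{PSL}_2(\ZZ)$ is a free group of rank $2$. There is a continuous equivariant map from its Gromov boundary onto the projective line, injective outside a countable set \cite{Floyd}. As $\nu_\mu$ has no atoms, this map is an isomorphism onto the projective line with the Furstenberg measure of $\mu$. We obtain a symmetric walk on a lattice in $\mathrm{PSL}_2(\mathbb R)$ whose Furstenberg measure gives a multiple of the regular representation. For the Lebesgue measure, the corresponding representation of the same lattice is irreducible \cite{CS}.

\subsection{Limits of the construction}
The jumps of level $m$ are chosen after their probability $t2^{-m}$ is fixed, and we have no control of their lengths. The theorem therefore says nothing about walks subject to moment or entropy conditions. Furthermore, the proof of Proposition~\ref{prop:radial} relies on the exact formula \eqref{eq:c-function}, through which the radial functions inherit the estimates on $\ZZ$ with constants independent of the radius. A general hyperbolic group has no such formula, and we do not know whether Theorem~\ref{thm:main} holds for every non-elementary hyperbolic group with trivial finite radical.

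\end{document}
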